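# Sharp pointwise estimates for flat solutions of locally uniformly elliptic equations with $L^1$ and $L^p$ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a flat viscosity solution of a locally uniformly elliptic equation is twice differentiable at a point where the data have small Dini mean oscillation in $L^1$, provided the linearized operator depends Dini continuously on the jet. The Hessian obeys the same linear potential estimate as for Poisson's equation. We also prove pointwise $C^{k,\alpha}$ estimates with data measured in $L^p$, for every $p>n/2$. Examples show that the conditions are sharp. The proof replaces the solution by a $C^{1,1}$ function and uses no Harnack inequality.

## 1. Introduction

We study
$$F(D^2u,Du,u,x)=f(x)\quad\text{in }B_1\subset\mathbb R^n,\qquad n\ge2,\tag{1.1}$$
where $F$ is uniformly elliptic only near the zero jet and $\|u\|_\infty$ is small.

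### 1.1. Known results

Savin [Sa] proved $C^{2,\alpha}$ regularity for $F\in C^2$ and $f=0$. Globally uniformly elliptic $C^1$ operators were treated in [ASS] and, with Hölder data, in [dPT].

For locally uniformly elliptic operators, the strongest results I know are those of Lian and Zhang [LZ, Theorems 1.7, 1.9 and Corollary 1.11].

* One has $u\in C^{2,\alpha}(0)$ if $D_MF$ is continuous, $|F(\cdot,x)-F(\cdot,0)|\le\delta|x|^\alpha$, and $\|u\|_\infty,\|f\|_{C^\alpha(0)}\le\delta$.
* For $k\ge3$, one has $u\in C^{k,\alpha}(0)$ if $F$ is within $\delta|x|^{k-2+\alpha}$ of a $C^{k-1}$ operator, $f\in C^{k-2,\alpha}(0)$, and $u,f$ are small as before.

Fan [Fa] gave a different proof of the $C^{2,\alpha}$ estimate. All these conditions on the data are in the supremum norm.

Integral conditions are known for globally uniformly elliptic operators. For concave operators, $L^n$-Dini conditions suffice [Ko, DL]. For flat solutions, Bessa, da Silva and Ospina [BSO] use an $L^p$-Dini condition with $p>n$. Gutiérrez and Huang [GH] use $L^n$ conditions. They and Sobral and Teixeira [ST] also allow certain nondifferentiable operators, a direction not pursued here.

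The exponent $n$ comes from the Alexandrov–Bakelman–Pucci estimate. Even for the Laplacian, no such supremum estimate holds with an exponent $p\le n/2$. Smaller exponents are available for linear equations [CZ, DK].

### 1.2. Setting

Write $J=(M,q,z)$ and $|J|=\max(|M|,|q|,|z|)$, with operator norms on matrices and tensors. Let $\mathcal J=\{|J|\le\rho\}$ and $Jv=(D^2v,Dv,v)$. Let $\mathcal P_k$ be the polynomials of degree at most $k$, and put
$$\|g\|_{p,B}=\Big(|B|^{-1}\int_B|g|^p\Big)^{1/p}.$$

Let $F:\mathcal J\times B_1\to\mathbb R$ be continuous in $J$, and let $F,f$ be measurable in $x$. With $\mathcal M^\pm$ the Pucci operators with constants $\lambda,\Lambda$, we assume
$$\mathcal M^-(M)-b(|q|+|z|)\le F(J,x)\le\mathcal M^+(M)+b(|q|+|z|),\qquad \sup|f|\le\vartheta\lambda\rho,\tag{1.2}$$
for some $\vartheta<1$.

A pair $(q,M)$ is a *subjet* of $u$ at $x$ if
$$u(x+y)\ge u(x)+q\cdot y+\tfrac12My\cdot y+o(|y|^2).$$
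Superjets are defined by the reverse inequality. A *solution* is a function $u\in C(B_1)$ with $|u|\le\rho$ such that $F(M,q,u(x),x)\le f(x)$ for all subjets with $|q|,|M|\le\rho$, and the reverse inequality holds for such superjets. Thus test functions touch locally, as in [Sa, Fa] and in the rescaling arguments of [LZ].

Fix a modulus of continuity $\omega$. Let $\mathcal G$ be the class of $G:\mathcal J\to\mathbb R$ that are $C^1$ in $M$, are $b$-Lipschitz in $q$ and in $z$, and satisfy
$$\lambda I\le D_MG\le\Lambda I,\qquad |D_MG(J)-D_MG(J')|\le\omega(|J-J'|).$$
Define
$$\operatorname{err}_G(x)=\sup_{J\in\mathcal J}|F(J,x)-f(x)-G(J)|,\qquad \mu(r)=\min_{G\in\mathcal G}\|\operatorname{err}_G\|_{p,B_r},$$
$$\mathcal E=\|u\|_{L^\infty(B_1)}+\|f\|_{L^1(B_1)}+\int_0^1\mu(r)\frac{dr}r .$$
The minimum exists by the Arzelà–Ascoli theorem. If $F\in\mathcal G$ is independent of $x$, then $\mu(r)\le\inf_{c\in\mathbb R}\|f-c\|_{p,B_r}$.

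### 1.3. Results

**Theorem 1.** *Let $1\le p<\infty$. If $p=1$, assume $\int_0^1\omega(s)\,ds/s<\infty$. There are $\delta,C>0$, depending only on $n,p,\lambda,\Lambda,\rho,b,\vartheta,\omega$, such that every solution with $\mathcal E\le\delta$ is twice differentiable at $0$.*

*More precisely, there is $P\in\mathcal P_2$ with $|JP(0)|\le C\mathcal E$ and*
$$\sup_{B_r}|u-P|\le Cr^2\Psi(r)^{2/(n+2)}\qquad(0<r\le1),\tag{1.3}$$
*where*
$$\Psi(r)=\mathcal E\sqrt r+\int_0^1\min\big(1,\sqrt{r/s}\big)\,\mu(s)\frac{ds}s\longrightarrow0\quad\text{as }r\to0.$$
*If $G\in\mathcal G$ and $\|\operatorname{err}_G\|_{p,B_r}\to0$, then $G(JP(0))=0$.*

In particular, let $F\in\mathcal G$ with $\omega$ Dini. Then
$$|D^2u(0)|\le C\Big(\|u\|_\infty+|f(0)|+\int_{B_1}\frac{|f(x)-f(0)|}{|x|^n}\,dx\Big)$$
whenever the bracket is small.

**Theorem 2.** *Let $1<p<\infty$ and $\mathcal E\le\delta$, with $\delta$ as in Theorem 1. Let $k\ge2$, $0<\alpha<1$ and $\beta=k-2+\alpha$. Suppose that for some $H<\infty$ there is $F_0(J,x)$ with $F_0(\cdot,0)\in\mathcal G$, $\|F_0\|_{C^{k-2,\alpha}(\mathcal J\times B_1)}\le H$, and*
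$$\Big\|\sup_{J\in\mathcal J}|F(J,\cdot)-f-F_0(J,\cdot)|\Big\|_{p,B_r}\le Hr^\beta\qquad(0<r\le1).\tag{1.4}$$
*Then there is $P\in\mathcal P_k$, with coefficients bounded by $C$, such that $F_0(JP(x),x)=O(|x|^\beta)$ and*
$$\|u-P\|_{p,B_r}\le Cr^{k+\alpha}\qquad(0<r\le1).$$
*If $p>n/2$, then $u\in C^{k,\alpha}(0)$:*
$$|u(x)-P(x)|\le C|x|^{k+\alpha}\quad\text{in }B_1.\tag{1.5}$$
*Here $C$ depends also on $k,\alpha,H$.*

To recover the two theorems of [LZ], take $p=n$, move $F(0,x)$ to the right side, and include the Taylor polynomial of $f$ in $F_0$. The improvements are these.

* For twice differentiability, Dini mean oscillation in $L^1$ at a single point suffices, and the Hessian bound is linear in the data.
* For $C^{k,\alpha}$ regularity, $L^\infty$ is replaced by $L^p$ for any $p>n/2$, and $C^{k-1}$ operators are replaced by $C^{k-2,\alpha}$ operators.
* The threshold $\delta$ is independent of $k,\alpha,H$, and $f$ need not be small in $L^\infty$.

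To my knowledge, the range $1\le p\le n/2$ is new even for smooth, concave, uniformly elliptic operators. In that case flatness can be dropped when $f$ is continuous (Corollary 4.1).

**Theorem 3 (sharpness).**

(a) *Let $m\in C^1((0,1])$ satisfy $0<m\le1$, $m(0+)=0$, $0\le rm'\le m/2$ and $\int_0^1m(r)\,dr/r=\infty$. For every $\epsilon>0$ there are a continuous $f$ and a solution of $\sum_i\arctan\lambda_i(D^2u)=f$ such that $|u|\le\epsilon$, $|f(x)|\le\epsilon m(|x|)$, and $u\notin C^{1,\alpha}(0)$ for every $\alpha>0$.*

(b) *If $n\ge3$ and $\omega$ is concave and not Dini, Theorem 1 fails for $p=1$. It fails even for globally uniformly elliptic $F=F(M)$ and continuous $f$.*

(c) *Theorems 1 and 2 fail for $\vartheta=1$.*

(d) *For the Laplacian, Theorem 1 fails for $0<p<1$, and (1.5) fails for $p=n/2$, $n\ge3$.*

Lian and Zhang remark that their method gives no $C^{1,\alpha}$ theorem for general $F$ [LZ, Remark 9.2]. Part (a) shows that there is no such theorem for merely small continuous $f$.

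### 1.4. Method

We construct a $C^{1,1}$ function $w$ that equals $u$ off a bad set. On the bad set, the error in the equation is much smaller than the Hessian level that defines the set. Linear Calderón–Zygmund estimates for $w$ then absorb this error.

Several ingredients come from earlier work. Sliding paraboloids go back to Cabré and Savin, and Lemma 2.1 is a variant of [CC, Lemma 3.3]. The arithmetic–geometric mean inequality is used as in Cabré's proof of the isoperimetric inequality. The function $w$ is modelled on the Lipschitz truncation of Acerbi and Fusco, with a stopping radius regularized as by David and Semmes. The use of weak $(1,1)$ bounds for $L^1$ oscillation follows [DK]. Example (b) uses staircase laminates as in [CFM].

## 2. Compactness

We use repeatedly that if $(q,M)$ is a subjet and $M'\le M$, then $(q,M')$ is a subjet.

Call $u$ *$(a,K)$-confined* if every subjet $(q,M)$ of $u$ or of $-u$ with $|q|\le a$ and $M\ge-aI$ satisfies $M\le KI$.

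Choose $0<a\le\rho$ with $((n-1)\Lambda+2b)a<(1-\vartheta)\lambda\rho$. Then every solution with $|u|\le a$ is $(a,\rho)$-confined. Indeed, if such an $M$ had an eigenvalue greater than $\rho$, we could lower it to a matrix with eigenvalues $\rho,-a,\dots,-a$. This would contradict the equation and (1.2).

**Lemma 2.1.** *Let $D$ be bounded, open and convex, let $U\in C(\bar D)$, and let $V\subset\mathbb R^n$ be compact and nonempty. For $\xi\in V$ let $\ell_\xi$ be the largest affine function of slope $\xi$ below $U$. Put $\Gamma=\sup_\xi\ell_\xi$ and $T=\bigcup_\xi\{U=\ell_\xi\}$.*

*Assume that $T\subset D$. Assume also that, for some $K'>0$, every subjet $(q,M)$ of $U$ with $\operatorname{dist}(q,V)\le1$ and $M\ge-I$ satisfies $M\le K'I$. Then*
$$|V|\le\int_T\det D^2\Gamma .$$
*At almost every point of $T$, $(D\Gamma,D^2\Gamma)$ is a subjet of $U$ and $D\Gamma\in V$.*

*Proof.* The set $T$ is compact, $\Gamma$ is convex, and $\Gamma\le U$ with equality on $T$. Let $\ell_\xi$ touch $U$ at a point, which we take as the origin, and set $\Theta=2K'+2$. We claim that
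$$0\le\Gamma-\ell_\xi\le\Theta|x|^2\quad\text{for }|x|\le\bar r,$$
with $\bar r>0$ independent of $\xi$ and of the contact point.

Suppose the upper bound fails at a point of norm $r$. Separate that point from the closed convex set $\{\Gamma-\ell_\xi\le\Theta r^2\}$. After a rotation, $\Gamma-\ell_\xi>\Theta r^2$ on $\{x_n=r\}$. On the cylinder $\{|x_n|\le r,\ |x'|\le r\sqrt{2\Theta}\}$ consider
$$\varphi=\tfrac\Theta4(x_n+r)^2-\tfrac12|x'|^2 .$$
For small $r$ the cylinder lies in $D$, and $|D\varphi|\le1$ on it. The function $U-\ell_\xi-\varphi$ is nonnegative on its boundary and negative at $0$. At an interior minimum, $(\xi+D\varphi,D^2\varphi)$ is a subjet of $U$. The eigenvalues of $D^2\varphi$ are $-1$ and $\Theta/2>K'$, a contradiction.

By the claim and convexity, $\Gamma$ is differentiable on $T$, the map $D\Gamma|_T$ is Lipschitz, and $D\Gamma(T)=V$. Alexandrov's theorem and the area formula finish the proof. ∎

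**Lemma 2.2.** *Let $A$ be positive definite and let $v_m\in C(\bar B_1)$ satisfy $|v_m|\le1$. Let $K_m\ge1$, and let $E_m$ be measurable sets with $K_m^n|E_m|\to0$. Suppose that for each $R>1$ and all large $m$, every subjet $(q,M)$ of $v_m$ or $-v_m$ at $x\in B_1$, with $|q|\le R$ and $M\ge-RI$, satisfies*

(i) *$M\le K_mI$;*

(ii) *$\operatorname{tr}(AM)\le1/R$, if $x\notin E_m$ and $M\le RI$.*

*Then a subsequence converges locally uniformly to a solution of $\operatorname{tr}(AD^2h)=0$.*

*Proof.* After a linear change of variables, $A=I$ and the domain is an ellipsoid $D$.

*Step 1: contact sets have almost full measure.* For a large integer $N$ let
$$V_N=\{y\in D:\operatorname{dist}(y,\partial D)\ge3/\sqrt N\}.$$
Apply Lemma 2.1 to $U=v_m+\frac N2|x|^2$ with the slopes $NV_N$. A contact point minimizes $v_m+\frac N2|x-y|^2$ for some $y\in V_N$, so $|x-y|\le2/\sqrt N$. Hence the contact set $T_m$ lies in $D$. The other hypothesis follows from (i) for large $m$.

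At almost every $x\in T_m$, the matrix $M=D^2\Gamma-NI\ge-NI$ is the Hessian of a subjet of $v_m$ whose gradient is bounded independently of $m$. Suppose $x\notin E_m$. If $M$ had an eigenvalue at least $nN$, we could lower it to a matrix with eigenvalues $nN,-N,\dots,-N$. That matrix has trace $N$, contradicting (ii).

So (ii) applies to $M$ itself, and the arithmetic–geometric mean inequality gives
$$\det(I+M/N)\le1+o(1)\quad\text{a.e. on }T_m\setminus E_m .$$
On $T_m\cap E_m$ the determinant is at most $(1+K_m)^n$. Therefore $\liminf_m|T_m|\ge|V_N|$.

The functions $\underline v_m=\Gamma-\frac N2|x|^2$ are uniformly bounded and uniformly Lipschitz. They lie below $v_m$ and equal $v_m$ on $T_m$. Working with $-v_m$ gives $\overline v_m\ge v_m$ in the same way. Pass to a diagonal subsequence along which these converge uniformly for every large $N$, with limits $\underline v^N$ and $\overline v^N$.

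A point at which $\underline v_m=\overline v_m$ for infinitely many $m$ lies in $\{\underline v^N=\overline v^N\}$. Thus this set has measure at least $2|V_N|-|D|$.

Let $v_*$ and $v^*$ be the lower and upper half-relaxed limits of the subsequence. Then $\underline v^N\le v_*\le v^*\le\overline v^N$. Letting $N\to\infty$ gives $v_*=v^*$ almost everywhere.

*Step 2: $v_*$ is superharmonic.* Otherwise there are a ball $B\Subset D$ and a quadratic $\phi$ with $\Delta\phi>0$ such that $v_*-\phi$ has a strict minimum over $\bar B$ at the centre. For a fixed small closed ball $V$ of slopes and infinitely many $m$, Lemma 2.1 applies to $v_m-\phi$ on $B$.

At each contact point, $D^2\phi$ is the Hessian of a subjet of $v_m$. By (ii), the contact set lies in $E_m$. Hence
$$|V|\le(K_m+|D^2\phi|)^n|E_m|\to0,$$
a contradiction. Likewise $v^*$ is subharmonic.

For a small ball $B$ centred at $x$ we now have
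$$v^*(x)\le|B|^{-1}\int_Bv^*=|B|^{-1}\int_Bv_*\le v_*(x).$$
So $v_*=v^*$ everywhere. This function is harmonic, and the convergence is locally uniform. ∎

## 3. The $C^{1,1}$ replacement

Put $\Phi(s)=n\int_0^s\omega$. For $G\in\mathcal G$, Taylor's formula gives
$$|G(M+X,q,z)-G(M,q,z)-\operatorname{tr}(D_MG(M,q,z)X)|\le\Phi(|X|).\tag{3.1}$$

Let $\lambda I\le A\le\Lambda I$ and $L=\operatorname{tr}(AD^2)$. For $t>0$ and a measurable set $E$, call $u\in C(B_1)$ *$(t,E)$-almost harmonic* if it is $(a,K)$-confined and
$$\operatorname{tr}(AM)\le t^2+|q|+\Phi(|M|)$$
for all subjets of $u$ or $-u$ with $|q|,|M|\le a$ at points outside $E$.

**Lemma 3.1.** *Given $\sigma>0$, the following holds for all sufficiently small $t$, depending on $\sigma,n,\lambda,\Lambda,a,K,\omega$. Let $u$ be $(t,E)$-almost harmonic, let $\bar B_r(y)\subset B_1$ with $r\le t$, and let $\ell$ be affine. Suppose*
$$|D\ell|\le t^2,\qquad |u-\ell|\le2tr^2\ \text{ in }B_r(y),\qquad |E\cap B_r(y)|\le t^{n+1}|B_r|.$$
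*Then there is $h$ with $Lh=0$ and $|u-h|\le\sigma tr^2$ in $B_{r/2}(y)$.*

*Proof.* Take counterexamples with $t_m\to0$ and $A_m\to A$, and set
$$v_m(x)=\frac{(u_m-\ell_m)(y_m+r_mx)}{2t_mr_m^2}.$$
A subjet $(q,M)$ of $\pm v_m$ gives the subjet $(\pm D\ell_m+2t_mr_mq,\ 2t_mM)$ of $\pm u_m$. So (i) of Lemma 2.2 holds with $K_m=K/(2t_m)$. The rescaled exceptional sets satisfy $K_m^n|E_m|=O(t_m)$. Condition (ii) holds because $\Phi(s)=o(s)$.

A subsequence therefore converges to some $h$ with $\operatorname{tr}(AD^2h)=0$. The functions $h(A^{1/2}A_m^{-1/2}x)$ solve the equations with matrices $A_m$ and converge to $h$ uniformly on $B_{1/2}$. This is a contradiction. ∎

**Proposition 3.2.** *There are $C_0,c_0,\kappa_0>0$, depending only on $n,\lambda,\Lambda$, with the following property. Let $0<\kappa\le\kappa_0$, and let $t\le1/100$ be sufficiently small, depending also on $\kappa,a,K,\omega$. Suppose $u$ is $(t,E)$-almost harmonic and*
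$$s_0:=\big(\|u\|_\infty/(\kappa t)\big)^{1/2}\le t .$$
*Then there are $w\in C^{1,1}(B_{3/4})$ and a $1$-Lipschitz function $d:B_{3/4}\to[0,s_0]$ such that, with*
$$\Omega=\{d>0\},\qquad W=\{|D^2w|>t/4\},\qquad\psi=1_W+t^{-n-1}1_E,$$
*the following hold.*

(a) *$|Jw|\le C_0t$ and $|Lw|\le C_0\kappa t$ almost everywhere.*

(b) *$|u-w|\le C_0\kappa td^2$, and hence $\|w\|_\infty\le C_0\|u\|_\infty$. At almost every point of $B_{3/4}\setminus\Omega$, $u$ is twice differentiable and $Ju=Jw$.*

(c) *Each $x\in\Omega\cap B_{1/2}$ is the centre of a "stopping ball", of radius in $[d(x),s_0]$, on which the mean of $\psi$ is at least $c_0$.*

*Proof.* If $u\equiv0$, take $w=d=0$. Assume $s_0>0$.

*Step 1: stopping.* Let $s_j=\theta^js_0$, where $\theta=\theta(n,\lambda,\Lambda)\le1/4$ is chosen below. For $y\in B_{3/4}$ we construct $P_j\in\mathcal P_2$, starting from $P_0=0$, such that
$$LP_j=0,\qquad|u-P_j|\le\kappa ts_j^2\quad\text{in }B_{s_j}(y),$$
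$$|D^2(P_j-P_{j-1})|+s_{j-1}^{-1}|D(P_j-P_{j-1})(y)|\le C_0\kappa t\qquad(j\ge1).$$
We stop at the first $j$ for which
$$|D^2P_j|>t\qquad\text{or}\qquad|E\cap B_{s_j}(y)|>t^{n+1}|B_{s_j}|,$$
and set $s(y)=s_j$. If we never stop, we set $s(y)=0$.

Suppose we have not stopped at $j$. For small $\kappa_0$ we have $|DP_j(y)|\le2C_0\kappa ts_0\le t^2$. Apply Lemma 3.1 with $\sigma=\kappa\theta^2/2$ and with $\ell$ the tangent plane of $P_j$ at $y$. The resulting $h$ satisfies $|h-P_j|\le2\kappa ts_j^2$ in $B_{s_j/2}(y)$.

Let $P_{j+1}$ be the quadratic Taylor polynomial of $h$ at $y$. Interior estimates for $h-P_j$ give the bound on $P_{j+1}-P_j$. They also give
$$|u-P_{j+1}|\le(\tfrac12\theta^2+C_0\theta^3)\kappa ts_j^2\quad\text{in }B_{s_{j+1}}(y).$$
Choosing $C_0\theta\le1/2$ closes the induction. All the polynomials constructed satisfy $|D^2P_j|\le2t$ if $\kappa_0$ is small.

Call a ball of radius $r$ *flat* if $|u-P|\le C_0\kappa tr^2$ on it for some $P\in\mathcal P_2$ with $LP=0$ and $|D^2P|\le2t$. We have shown that $B_r(y)$ is flat whenever $r>0$ and $s(y)\le r\le1/4$. For $r\ge s_0$ one takes $P=0$.

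*Step 2: gluing.* Define
$$d(x)=\inf_{y\in B_{3/4}}\big(s(y)+|x-y|\big)\le s(x).$$
If $d(x)<r\le1/12$, then $B_r(x)\subset B_{3r}(y)$ for some $y$ with $s(y)\le r$. So $B_r(x)$ is flat, with a larger $C_0$.

For small $\varepsilon>0$ put $d_\varepsilon=d+\varepsilon$. Choose a maximal disjoint family of balls $B_{d_i/20}(x_i)$, where $x_i\in B_{3/4}$ and $d_i=d_\varepsilon(x_i)$. Since $d_\varepsilon$ is $1$-Lipschitz, the balls $B_{d_i/8}(x_i)$ cover $B_{3/4}$, and the balls $B_{d_i/4}(x_i)$ have bounded overlap there.

Take a partition of unity $\phi_i$ on $B_{3/4}$, subordinate to the latter balls, with $|D^l\phi_i|\le C_0d_i^{-l}$ for $l\le2$. Let $Q_i$ be the polynomial of the flat ball $B_{d_i}(x_i)$, and set $w_\varepsilon=\sum_i\phi_iQ_i$.

If $x\in B_{3/4}\cap B_{d_i/4}(x_i)$, then $d_i$ is comparable to $d_\varepsilon(x)$, and $B_{d_\varepsilon(x)/2}(x)\subset B_{d_i}(x_i)$. So two polynomials that are active at $x$ differ by at most $C_0\kappa td_\varepsilon(x)^2$ on $B_{d_\varepsilon(x)/2}(x)$. Their derivatives of order $l$ at $x$ then differ by at most $C_0\kappa td_\varepsilon(x)^{2-l}$. For every active $i$, this gives
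$$|D^2w_\varepsilon(x)-D^2Q_i|\le C_0\kappa t,\qquad|w_\varepsilon(x)-u(x)|\le C_0\kappa td_\varepsilon(x)^2 .$$
Interpolation bounds the gradient by $C_0t$. A weak-$*$ limit $w$ in $W^{2,\infty}$, as $\varepsilon\to0$, satisfies (a) and the inequalities in (b).

At a density point $x$ of $\{d=0\}$ we have $d(y)=o(|y-x|)$. Hence $u-w=o(|y-x|^2)$, which completes (b).

*Step 3: stopping balls.* Let $x\in\Omega\cap B_{1/2}$ and $s=s(x)\ge d(x)>0$. If the stop was caused by $E$, the mean of $\psi$ on $B_s(x)$ exceeds $1$.

Otherwise the last polynomial $P$ has $|D^2P|>t$. Since $d\le2s$ on $B_s(x)$, we have $|w-P|\le C_0\kappa ts^2$ there. Let $\eta\ge0$ be a standard mollifier supported in $B_s(x)$. Integration by parts gives
$$\Big|\int\eta\,D^2w-D^2P\Big|\le C_0\kappa t\le t/2 .$$
Thus $\int\eta|D^2w|\ge t/2$. Since $|D^2w|\le C_0t$, it follows that $\int\eta1_W\ge1/(4C_0)$. This proves (c). ∎

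### Localizing the bad set

Call a ball $B\subset B_{1/2}$ *tame* if it contains every stopping ball centred in $\frac12B$. For tame $B$, Vitali's lemma and (c) give $|\Omega\cap\frac12B|\le C_0\int_B\psi$. Thus
$$\|1_\Omega\|_{p,\frac12B}\le C_0\|1_W\|_{p,B}+C_0t^{-n-1}\|1_E\|_{p,B}.\tag{3.2}$$

Every ball in $B_{1/2}$ of radius at least $2s_0$ is tame. We also have the following criterion.

**(T)** If $r\le1/16$ and the mean of $\psi$ on $B_s$ is less than $2^{-n}c_0$ for all $s\in[r,1/16]$, then $B_r$ is tame.

Indeed, a stopping ball of radius $s\ge r/2$ centred in $B_{r/2}$ would lie in $B_{2s}$, where $r\le2s\le1/16$. This contradicts (c).

If $B_r$ is tame and $x\in\Omega\cap B_{r/4}$, then $d(x)\le r$ and $B_{d(x)/4}(x)\subset\Omega\cap B_{r/2}$. With $\chi=\|1_\Omega\|_{p,B_{r/2}}$, part (b) gives
$$\|u-w\|_{p,B_{r/4}}\le C_0r^2\chi,\qquad\sup_{B_{r/4}}|u-w|\le C_0r^2\chi^{2p/n}.\tag{3.3}$$

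### A linear estimate

For $p>1$ let $[g]_B=\|g\|_{p,B}$. For $p=1$ let
$$[g]_B=\sup_{s>0}\,s\,\frac{|\{|g|>s\}\cap B|}{|B|}.$$
For a ball $B$ of radius $r$ and a polynomial $Q$, put
$$\mathcal N(v;B)=r^{-2}\|v\|_{p,B}+r^{-1}\|Dv\|_{p,B}+[D^2v]_B,\qquad\|Q\|_r=\sum_ir^{i-2}|D^iQ(0)|.$$
If $\|Q\|_1\le t/8$, then $W\subset\{|D^2(w-Q)|>t/8\}$. Therefore
$$t\|1_W\|_{p,B}\le8\,\mathcal N(w-Q;B).\tag{3.4}$$

From now on $C_0$ may depend also on $p$ and $k$.

**Lemma 3.3.** *Let $L$ be any operator $\operatorname{tr}(AD^2)$ with constant $\lambda I\le A\le\Lambda I$. Let $v\in C^{1,1}(\bar B_r)$, $k\ge2$, $c\in\mathcal P_{k-2}$ and $e=\|Lv-c\|_{p,B_{r/2}}$. There is $Q\in\mathcal P_k$ with $LQ=c$ such that, for $0<\tau\le1/4$,*
$$\|Q\|_r+\mathcal N(v;B_{r/4})\le C_0\big(r^{-2}\|v\|_{p,B_r}+e\big),$$
$$\mathcal N(v-Q;B_{\tau r})\le C_0\tau^{k-1}r^{-2}\|v\|_{p,B_r}+C_0\tau^{-n-2}e .$$

*Proof.* Scale to $r=1$. Let $v_1$ be the convolution of the fundamental solution of $L$ with $(Lv-c)1_{B_{1/2}}$. The map from the density to $D^2v_1$ is bounded on $L^p$ for $1<p<\infty$ and is of weak type $(1,1)$, by the Calderón–Zygmund theorem. With Young's inequality for $v_1$ and $Dv_1$, this gives $\mathcal N(v_1;B_1)\le C_0e$.

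The function $h=v-v_1$ satisfies $Lh=c$, hence $L^kh=0$, in $B_{1/2}$. Interior estimates for the elliptic operator $L^k$ give
$$\|h\|_{C^{k+1}(B_{1/4})}\le C_0\|h\|_{L^1(B_{1/2})}.$$
Take $Q$ to be the Taylor polynomial of $h$ of degree $k$ at $0$. ∎

## 4. Proof of Theorem 1

We choose small parameters in the order $\tau\le1/4$, $\kappa$, $t$, $\delta$. Constants $C_0$ depend only on $n,p,\lambda,\Lambda$, and constants $C_\tau$ depend also on $\tau$. Constants $C$ may depend on all the structural data and on $\tau,\kappa,t$, but not on $\delta$.

**Step 1: replacement.** Let $r_*=\min(1/2,\kappa/(1+b))$ and $\tilde u(x)=r_*^{-2}u(r_*x)$. Put $r_{-1}=1$ and $r_j=\tau^j/16$ for $j\ge0$. Let $\mu_j=\mu(r_*r_j)$, attained by $\bar G_j$, and define
$$G_j(M,q,z)=\bar G_j(M,r_*q,r_*^2z),\qquad g_j(x)=\operatorname{err}_{\bar G_j}(r_*x).$$
Then $G_j$ is $\kappa$-Lipschitz in $q$ and $z$, satisfies (3.1), and $\|g_j\|_{p,B_{r_j}}=\mu_j$.

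Since $r^{n/p}\mu(r)$ is nondecreasing, $\sum_{j\ge-1}\mu_j\le C\mathcal E$. For every $x$,
$$\sup|\bar G_{j+1}-\bar G_j|\le g_j(x)+g_{j+1}(x),\qquad |G_{-1}(0)|\le g_{-1}(x)+|f(r_*x)|.$$
Averaging and summing gives
$$|G_{-1}(0)|+\sup_j\sup_{\mathcal J}|G_j-G_{-1}|\le C\mathcal E.\tag{4.1}$$

Let $A=D_MG_{-1}(0)$ and $E=\{g_{-1}>t^2/2\}$. For small $\delta$, the equation, (3.1) and (4.1) show that $\tilde u$ is $(t,E)$-almost harmonic. Moreover $s_0^2\le C\mathcal E\le t^2$, so Proposition 3.2 applies to $\tilde u$. By (4.1), $E\subset\{g_j>t^2/4\}$ for every $j$.

Choose $t$ so small that $C_0t\le a$ and $n\omega(C_0t)\le\kappa$. If $p=1$, require also $n\int_0^{C_0t}\omega(s)\,ds/s\le\kappa$. Then, almost everywhere,
$$|G_j(Jw)|\le g_j+C_0\kappa t\,1_\Omega.\tag{4.2}$$
Outside $\Omega$ this is the equation, by part (b) of the proposition. On $\Omega$ it follows from part (a), (3.1) and (4.1).

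Whenever $|D^2v|\le C_0t$, we also have
$$\|\Phi(|D^2v|)\|_{p,B}\le\kappa[D^2v]_B.\tag{4.3}$$
For $p>1$ this follows from $\Phi(s)\le ns\,\omega(s)$. For $p=1$ the left side equals
$$n\int_0^{C_0t}\omega(s)\frac{|\{|D^2v|>s\}\cap B|}{|B|}\,ds,$$
and our choice of $t$ applies. This is the only use of the Dini condition on $\omega$.

**Step 2: linearization.** Let $B\subset B_{r_j}$ be tame, and let $P\in\mathcal P_2$ satisfy $\|P\|_1\le t/8$. Put
$$v=w-P,\qquad L'=\operatorname{tr}\big(D_MG_j(JP(0))D^2\big),\qquad c=-G_j(JP(0)).$$
By (3.1),
$$|L'v-c|\le|G_j(Jw)|+\Phi(|D^2v|)+\kappa\big(|Dv|+|v|+C_0r_j\|P\|_1\big)\quad\text{in }B.$$
Combining this with (4.2), (4.3), (3.2) and (3.4), we obtain
$$\|L'v-c\|_{p,\frac12B}\le C_0\kappa\big(\mathcal N(v;B)+r_j\|P\|_1\big)+C\|g_j\|_{p,B}.\tag{4.4}$$
The coefficient of $\mathcal N(v;B)$ is independent of $t$, because the factor $t$ in (4.2) is the one that appears in (3.4).

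**Step 3: the first scale.** For $y\in B_{1/2}$ let $\varrho(y)=\frac12(\frac12-|y|)$, and set
$$S=\sup_y\varrho(y)^{n+2}\,\mathcal N\big(w;B_{\varrho(y)/4}(y)\big)<\infty .$$
Fix $y$ and write $\varrho=\varrho(y)$. If $\varrho<2s_0$, the quantity in the supremum is at most $C\varrho^n\le Cs_0^2\le C\mathcal E$.

Otherwise $B_\varrho(y)$ is tame. Lemma 3.3 and (4.4), with $j=-1$ and $P=0$, give
$$\mathcal N\big(w;B_{\varrho/4}(y)\big)\le C\varrho^{-n-2}\mathcal E+C_0\kappa\,\mathcal N\big(w;B_\varrho(y)\big).$$
We can cover $B_\varrho(y)$ by $C_0$ balls $B_{\varrho(y')/4}(y')$ with $\varrho/2\le\varrho(y')\le3\varrho/2$. Thus $S\le C\mathcal E+C_0\kappa S$. For small $\kappa$ we get $S\le C\mathcal E$. Taking $y=0$ gives
$$\mathcal N(w;B_{r_0})\le C\mathcal E.$$

**Step 4: iteration.** Start with $P_0=0$ and write $Y_j=\mathcal N(w-P_j;B_{r_j})$. Suppose $Y_i+\|P_i\|_1\le\sqrt\delta$ for all $0\le i\le j$. For small $\delta$ this holds when $j=0$, by Step 3.

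By (3.4), the bound $\|1_E\|_{p,B_{r_i}}\le C\mu_i$, and (T), the ball $B_{r_j}$ is tame for small $\delta$. Apply Lemma 3.3, with $k=2$, to the $L'$, $v$ and $c$ of Step 2 with $P=P_j$. Set $P_{j+1}=P_j+Q$.

Choose $\tau$ with $C_0\tau\le\frac12\sqrt\tau$, and then $\kappa$ with $C_\tau\kappa\le\frac12\sqrt\tau$. From (4.4) and $L'Q=c$ we get
$$Y_{j+1}\le\sqrt\tau\,Y_j+C_\tau\kappa r_j\|P_j\|_1+C\mu_j,\tag{4.5}$$
$$\|P_{j+1}-P_j\|_{r_j}+|G_j(JP_j(0))|\le C_0Y_j+C_0\kappa r_j\|P_j\|_1+C\mu_j.\tag{4.6}$$

For quadratic $Q$, the norm $\|Q\|_r$ is nonincreasing in $r$. Put $\Pi=\max_{i\le j+1}\|P_i\|_1$. Summing (4.5), and then (4.6), gives
$$\sum_{i\le j+1}Y_i+\Pi\le C\mathcal E+C_\tau\kappa\Pi .$$
For small $\kappa$ the last term is absorbed, so the left side is at most $C\mathcal E\le\sqrt\delta$. The induction therefore continues for all $j$. It follows that $P_j\to\tilde P$, with $\|\tilde P\|_1\le C\mathcal E$.

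**Step 5: return to $u$.** Iterating (4.5) gives
$$Y_j\le C\mathcal E\sqrt{r_j}+C\sum_{0\le i<j}\sqrt{r_j/r_i}\,\mu_i .$$
Sum (4.6) over the indices $\ge j$, and use (3.2) and (3.4). With $\Psi_j=\Psi(r_*r_j)$, we obtain
$$\mathcal N(w-\tilde P;B_{r_j})+\|1_\Omega\|_{p,B_{r_j/2}}\le C\Psi_j .$$

The Hessian of $w-\tilde P$ is bounded. Comparing this function with its means over balls of radius $\sigma r_j$ gives
$$r_j^{-2}\sup_{B_{r_j/2}}|w-\tilde P|\le C(\sigma^{-n}\Psi_j+\sigma^2)\qquad(0<\sigma\le1/2).$$
Since $\Psi_j\le C\delta$, we may take $\sigma=\Psi_j^{1/(n+2)}$. Together with (3.3), this yields
$$\sup_{B_{r_j/4}}|\tilde u-\tilde P|\le Cr_j^2\Psi_j^{2/(n+2)} .$$

Set $P(x)=r_*^2\tilde P(x/r_*)$. The function $\Psi$ is nondecreasing and $\Psi(r)/\sqrt r$ is nonincreasing, so (1.3) follows for $r\le r_*/64$. For larger $r$ it follows from $\|u-P\|_\infty\le C\mathcal E$. Dominated convergence gives $\Psi(r)\to0$.

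If $\|\operatorname{err}_G\|_{p,B_r}\to0$, then $\bar G_j\to G$ uniformly, and (4.6) gives $G(JP(0))=0$.

Finally, we decrease $\delta$ so that $\|P\|_1\le a/4$, for use in Section 5. ∎

**Corollary 4.1.** *Let $F=F(M)$ be concave and uniformly elliptic on all symmetric matrices, with $DF$ uniformly Dini continuous. Let $f$ be continuous, with*
$$\int_0^1\inf_{c\in\mathbb R}\|f-c\|_{1,B_r}\frac{dr}r<\infty.$$
*Then every viscosity solution of $F(D^2u)=f$, in the usual sense, is twice differentiable at $0$.*

*Proof.* Let $e(r)$ be the infimum of $r^{-2}\|u-P\|_{L^\infty(B_r)}$ over $P\in\mathcal P_2$ with $F(D^2P)=f(0)$. Solve $F(D^2h)=f(0)$ in $B_r$ with $h=u$ on the boundary. Comparison gives $|u-h|\le Cr^2\operatorname{osc}_{B_r}f$.

The Evans–Krylov interior $C^{2,\gamma}$ estimate [CC, Theorem 6.6], applied to $h-P$, now gives
$$e(\tau r)\le\tfrac12e(r)+C\operatorname{osc}_{B_r}f$$
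for a fixed small $\tau$. Hence $e(r)\to0$.

For small $r$ and nearly optimal $P$, apply Theorem 1 to $r^{-2}(u-P)(rx)$, with $p=\rho=1$ and the operator $F(D^2P+\cdot)-f(0)$. The structural constants of this operator do not depend on $P$. ∎

## 5. Proof of Theorem 2

We choose new parameters in the order $\tau,\kappa,t,R$. Constants $C_H$ depend on $H,k,\alpha$ and the structural data, but not on these four parameters. Constants $C$ may depend also on $\tau,\kappa,t$, and in Step 4 on $R$.

**Step 1: rescaling.** Let $P^0$ be the polynomial of Theorem 1. Taking $G=F_0(\cdot,0)$ shows that $\mu(r)\le C_Hr^\alpha$ and $F_0(JP^0(0),0)=0$. Hence $\Psi(r)\le C_Hr^{\alpha/2}$. The function
$$\hat u(x)=R^{-2}(u-P^0)(Rx)$$
therefore satisfies $\|\hat u\|_\infty\le C_HR^{\alpha/(n+2)}$. It is $(a/2,\rho+a)$-confined.

For $|J|\le a/2$ set
$$\hat F(J,x)=F_0\big(JP^0(Rx)+(M,Rq,R^2z),\,Rx\big),\qquad A=D_MF_0(JP^0(0),0).$$
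Let $g(x)$ be the supremum in (1.4), evaluated at $Rx$. Then $\|g\|_{p,B_r}\le HR^\beta r^\beta$, and
$$|\hat F(J,x)-\operatorname{tr}(AM)|\le\Phi(|M|)+C_HR^\alpha .$$
For small $t$, and then small $R$, Proposition 3.2 applies to $\hat u$ with $E=\{g>t^2/2\}$. As in (4.2), we obtain
$$|\hat F(Jw,x)|\le g+C_0\kappa t\,1_\Omega\quad\text{a.e.},\qquad\|1_E\|_{p,B_r}\le CR^\beta r^\beta.\tag{5.1}$$

**Step 2: two Taylor estimates.** For small $t$ and $R$, and $|J|,|J'|\le C_0t$,
$$|\hat F(J,x)-\hat F(J',x)-\operatorname{tr}(A(M-M'))|\le\kappa|J-J'|+C_HR^\alpha|x|^\beta.\tag{5.2}$$
For $k\ge3$ this follows from the mean value theorem, because $D_M\hat F$ is uniformly close to $A$ and the derivatives in $q,z$ are $O(R)$. For $k=2$, first replace the last argument $Rx$ of $F_0$ by $0$, at a cost of $C_HR^\alpha|x|^\alpha$. Then use $F_0(\cdot,0)\in\mathcal G$.

Next, for each $Q\in\mathcal P_k$ with $\|Q\|_1\le t/8$, there is $c\in\mathcal P_{k-2}$ such that
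$$|\hat F(JQ(x),x)+c(x)|\le C_H\big(R^\alpha+\|Q\|_1^{1+\alpha}\big)|x|^\beta\quad\text{in }B_1.\tag{5.3}$$
To see this, write $\hat F(JQ(x),x)=F_0(\Xi(x))$, where $\Xi$ is the polynomial map given by the definition of $\hat F$. Its nonconstant coefficients are $O(R+\|Q\|_1)$. Those of degree at least $k-1$ are $O(R)$, because $D^2Q$ has degree at most $k-2$.

If $k=2$, take $c=-F_0(\Xi(0))$. If $k\ge3$, let $T$ be the Taylor polynomial of $F_0$ of degree $k-2$ at $\Xi(0)$. Then
$$|F_0(\Xi(x))-T(\Xi(x))|\le C_H(R+\|Q\|_1)^\beta|x|^\beta,\qquad\beta\ge1+\alpha.$$
The coefficients of $T\circ\Xi$ of degree at least $k-1$ are bounded by $C_H(R+\|Q\|_1^2)$. Taking $-c$ to be the part of $T\circ\Xi$ of degree at most $k-2$ proves (5.3).

**Step 3: iteration.** Let $r_j=\tau^j/16$, with $\tau\le1/4$ and $\tau^\alpha\le1/2$. Proposition 3.2 and Lemma 3.3 give
$$\mathcal N(w;B_{r_0})\le\varepsilon r_0^\beta,\qquad\varepsilon=C_1\kappa t,$$
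where $C_1$ depends only on $n,p,k,\lambda,\Lambda$. Let $C_2$ be twice the constant in Lemma 3.3.

Starting from $Q_0=0$, we construct $Q_j\in\mathcal P_k$ such that
$$\mathcal N(w-Q_j;B_{r_j})\le\varepsilon r_j^\beta,\qquad\|Q_j-Q_{j-1}\|_{r_{j-1}}\le C_2\varepsilon r_{j-1}^\beta\quad(j\ge1).\tag{5.4}$$

Suppose this holds up to $j$. Then $\|Q_i-Q_{i-1}\|_1\le C_2\varepsilon r_{i-1}^\alpha$ for $1\le i\le j$. So $\|Q_i\|_1\le2C_2\varepsilon\le t/8$ for small $\kappa$. By (3.4),
$$\|1_W\|_{p,B_{r_i}}\le8C_1\kappa r_i^\beta\qquad(i\le j).$$
By (5.1) and (T), the ball $B_{r_j}$ is tame for small $\kappa$ and $R$. Then (3.2) gives
$$t\|1_\Omega\|_{p,B_{r_j/2}}\le(C_0\varepsilon+CR^\beta)r_j^\beta.\tag{5.5}$$

Let $c$ correspond to $Q_j$ in (5.3). Estimates (5.1)–(5.5) yield
$$\|L(w-Q_j)-c\|_{p,B_{r_j/2}}\le\big(C_0\kappa\varepsilon+C_H\varepsilon^{1+\alpha}+CR^\alpha\big)r_j^\beta\le C_0\kappa\varepsilon r_j^\beta .$$
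The last inequality holds on choosing first $t$ and then $R$ small.

Let $Q_{j+1}-Q_j$ be the polynomial given by Lemma 3.3. It satisfies the second bound in (5.4) for small $\kappa$, and
$$\mathcal N(w-Q_{j+1};B_{r_{j+1}})\le C_0(\tau^{k-1}+\tau^{-n-2}\kappa)\,\varepsilon r_j^\beta .$$
Since $k-1>\beta$, we can choose $\tau$ and then $\kappa$ so that the right side is at most $\varepsilon r_{j+1}^\beta$. This proves (5.4) for all $j$.

**Step 4: conclusion.** The $Q_j$ converge to some $Q\in\mathcal P_k$, and
$$\|Q-Q_j\|_{r_j}\le C\sum_{i\ge j}(r_j/r_i)^{k-2}r_i^\beta\le Cr_j^\beta .$$
Thus $\mathcal N(w-Q;B_{r_j})\le Cr_j^\beta$. By (3.3) and (5.5),
$$\|\hat u-Q\|_{p,B_{r_j/4}}\le Cr_j^{2+\beta}.$$
If $p>n/2$, the embedding $W^{2,p}\subset L^\infty$ and (3.3) give
$$\sup_{B_{r_j/4}}|\hat u-Q|\le Cr_j^{2+\beta}+Cr_j^{2+2p\beta/n}\le Cr_j^{2+\beta}.$$
Set $P(x)=P^0(x)+R^2Q(x/R)$. The stated estimates follow for small radii by scaling, and for the remaining radii by boundedness.

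Finally, (5.1), (5.2) and (5.5) give $\|\hat F(JQ,\cdot)\|_{p,B_{r_j/2}}\le Cr_j^\beta$. The polynomial $c$ attached to $Q$ in (5.3) has degree less than $\beta$, so it vanishes. Hence $F_0(JP(x),x)=O(|x|^\beta)$. ∎

## 6. Proof of Theorem 3

Put $Z=x_1^2-x_2^2$. In (a), (b) and the first example of (d), the function $u$ is $C^2$ off a singular set. At each singular point, its second difference quotients tend to $+\infty$ in the direction $e_1$ and to $-\infty$ in the direction $e_2$. So $u$ has no subjets or superjets there. It is therefore a viscosity solution, and it is not twice differentiable at $0$.

### (a) The Dini condition on the data

We work in the plane. In higher dimensions, extend $u$ and $f$ independently of the other variables.

Use polar coordinates $(r,\theta)$, and let $s=\log(1/r)$, $u=y(s)Z$ and $\gamma=y'/y$. In the polar frame,
$$D^2u=y\begin{pmatrix}((1-\gamma)(2-\gamma)+\gamma')\cos2\theta&-2(1-\gamma)\sin2\theta\\-2(1-\gamma)\sin2\theta&-(2+\gamma)\cos2\theta\end{pmatrix}.$$
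If $0\le\gamma<1$ and $\gamma'\ge-(1-\gamma)$, then $-\det D^2u\ge y^2(1-\gamma)^2$. The addition formula for $\arctan$ then gives
$$|f|\le\frac{|\Delta u|}{1-\det D^2u}\le\frac{(4\gamma+|\gamma'|)\,y}{1+y^2(1-\gamma)^2}.\tag{6.1}$$

Put $\tilde m(s)=m(e^{-s})$, so that $-\tilde m/2\le\tilde m'\le0$. For small $\epsilon$ solve
$$y'=\epsilon\tilde m\,(1+y^2),\qquad y(0)=\sqrt\epsilon .$$
Since $\int_0^\infty\tilde m=\infty$, the solution blows up at a finite value of $s$. So $\gamma=\epsilon\tilde m(y+1/y)$ first reaches $1/10$ at some $s_1$.

While $y\le1$ we have $\gamma\le2\sqrt\epsilon$. Hence $y(s_1)\ge1$ and $1/y(s_1)\le20\epsilon\tilde m(s_1)$. On $[0,s_1]$ we have $|\gamma'|\le\gamma$, so (6.1) gives $|f|\le7\epsilon\tilde m$ there.

Note that $\gamma'(s_1)\ge0$. For $\sigma=s-s_1\ge0$, continue $\gamma$ as a $C^1$ function with $0\le\gamma'\le1$ and with $\gamma=1-1/\sigma$ for $\sigma\ge2$. Define $y$ there by $y'=\gamma y$. Then
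$$y\ge\frac{c\,y(s_1)e^\sigma}{1+\sigma},\qquad1-\gamma\ge\frac c{1+\sigma}.$$
By (6.1),
$$|f|\le C\epsilon\tilde m(s_1)(1+\sigma)^3e^{-\sigma}\le C\epsilon\tilde m(s).$$
So $f$ is continuous, with $f(0)=0$. Since $\gamma<1$, we have $|u|\le\sqrt\epsilon$. Near the origin,
$$u=c'\,\frac{r\cos2\theta}{\log(1/r)-s_1},\qquad c'>0,$$
which is not $C^{1,\alpha}$ at $0$ for any $\alpha>0$. Renaming $\epsilon$ gives (a).

### (b) The Dini condition on the operator

Let $\omega_1=\min(\omega/4,1/2)$ and $\phi(z)=\int_0^{|z|}\omega_1$, and set
$$F(M)=\operatorname{tr}M-\phi(M_{12})+\phi(M_{23}).$$
This operator is uniformly elliptic, its derivative has modulus $\omega$, and $F(M+cD^2Z)=F(M)$ for all $c\in\mathbb R$.

**Claim.** *For each $\sigma\in(0,1)$ there are $m\in(0,\sigma)$ and $\zeta\in C_c^\infty(B_1)$ with*
$$\zeta=mZ\ \text{ in }B_{1/2},\qquad|D^2\zeta|\le\sigma,\qquad\int|F(D^2\zeta)|\le\sigma m .$$

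*Proof.* Consider a matrix $M$ with $|M|\le Cm$ and $F(M)>0$. Let $\xi_\pm=(e_1\pm e_2)\otimes(e_1\pm e_2)$. On the plane $M+\operatorname{span}(\xi_+,\xi_-)$ use the affine coordinates $T=\operatorname{tr}X+\phi(M_{23})$ and $z=X_{12}$. There $F=T-\phi(z)$ is concave and $\xi_\pm=(2,\pm1)$. The slope of $F$ along $\xi_\pm$ lies in $[3/2,5/2]$.

Start with the probability measure $\nu=\delta_M$. A *move of length $l$* splits the unique atom $X$ with $F(X)>0$ into $X+l\xi_\pm$ and the zero $X-l'\xi_\pm$ of $F$, preserving mass and barycentre. Here $\frac25F(X)\le l'\le\frac23F(X)$. By concavity, no move increases $\int|F|\,d\nu$.

At most one move brings the positive atom to a point $(T_0,0)$ with $0<T_0\le Cm$. From $(T,0)$, two moves of length $T$, along $\xi_+$ and then $\xi_-$, bring it to $(5T,0)$. Both atoms produced by the first of these moves have $|z|\ge2T/5$. So that move multiplies $\int|F|\,d\nu$ by at most
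$$1-\phi(2T/5)/T\le1-\tfrac15\omega_1(T/5).$$
Repeat this while $T\le c\sigma$, with $c$ small. All atoms then have norm less than $\sigma/2$, and
$$\int|F|\,d\nu\le Cm\exp\Big(-c\int_{Cm}^{c\sigma}\omega_1(s)\frac{ds}s\Big)=o(m)\quad\text{as }m\to0,$$
uniformly in $M$. If $F(M)<0$, argue in the same way with $-F$ and the directions $-(e_2\pm e_3)\otimes(e_2\pm e_3)$. If $F(M)=0$, keep $\nu=\delta_M$.

In any cube there is a smooth compactly supported $\varphi$ with $|M+D^2\varphi|<\sigma/2$ for which the mean of $|F(M+D^2\varphi)|$ is as close as we wish to $\int|F|\,d\nu$. For one move along $\pm e\otimes e$, take
$$\varphi=\pm N^{-2}\chi(x)\,g(Nx\cdot e).$$
Here $\chi$ is a cutoff equal to $1$ on most of the cube, and $N$ is large. The function $g$ is smooth and periodic, with $g''\in[-l',l]$ equal to $l$ or $-l'$ outside short intervals. For each later move, repeat the construction in small cubes that nearly fill the region where the Hessian equals the atom to be split.

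Now start from $m\chi_0Z$, where $\chi_0\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. Nearly fill $B_1\setminus\bar B_{1/2}$ with finitely many small disjoint cubes. In each cube add the function $\varphi$ associated with the Hessian at its centre. Since $F$ is Lipschitz, this proves the claim for small $m$. ∎

Apply the claim with $\sigma_i=\epsilon2^{-i}$, obtaining numbers $m_i$. Form a sequence $\zeta_0,\zeta_1,\dots$ by repeating the $i$-th function $\lceil1/m_i\rceil$ times. Set
$$u(x)=\sum_{j\ge0}4^{-j}\zeta_j(2^jx).$$
For $2^{-j-1}\le|x|<2^{-j}$ we have $u=S_jZ+4^{-j}\zeta_j(2^jx)$, where $S_j\to\infty$. On this annulus $f=F(D^2u)=F(D^2\zeta_j(2^jx))$. Thus $f$ is continuous, with $f(0)=0$, and
$$\|u\|_\infty+\|f\|_\infty\le C\epsilon,\qquad\int_{B_1}\frac{|f|}{|x|^n}\le2^n\sum_i\sigma_im_i\lceil1/m_i\rceil\le C\epsilon .$$
So $\mathcal E\le C\epsilon$ for $p=1$. Since $S_j\to\infty$, $u$ is not twice differentiable at $0$.

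### (c) The bound on $f$

Let $F(M)=\sum_i\min(\lambda_i(M),1)$. This operator is monotone and equals $\operatorname{tr}M$ for $|M|\le1$, so we take $\lambda=\Lambda=\rho=1$.

Let $u=\phi(x_1)$, where $\phi$ is even and convex and $\phi(0)=\phi'(0)=0$. Let $\phi''$ consist of smooth bumps at $\pm2^{-j}$, $j\ge1$, of mass $\epsilon j^{-2}$ and width $\epsilon2^{-j^2}$. Then $\phi(x_1)$ is comparable to $\epsilon|x_1|/\log(1/|x_1|)$ near $0$.

Set $f=\min(\phi'',1)$ for $x_1\ne0$, and $f=1$ on $\{x_1=0\}$. On that hyperplane there are no superjets, and every subjet Hessian has at most one positive eigenvalue. So $u$ is a solution, with $0\le f\le\lambda\rho$.

For each finite $p$, we have $\|f\|_{p,B_r}=O(r^N)$ for every $N$, and $\mathcal E\to0$ as $\epsilon\to0$. But $u=o(|x|)$ and $r^{-2}\|u\|_{p,B_r}\to\infty$. So the conclusions of both theorems fail.

### (d) The exponents

Let $0<p<1$ and $s=\log(1/|x|)$. Let $\chi(s)\ge0$ consist of triangular bumps in $[j,j+1]$, $j\ge2$, of height $\epsilon/\log j$ and width $1/j$. Define $u=y(s)Z$, where
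$$y(0)=0,\qquad y'(s)=\int_s^\infty e^{(n+2)(s-s')}\chi(s')\,ds' .$$
Then
$$f=\Delta u=\big(y''-(n+2)y'\big)\frac Z{|x|^2}=-\chi(s)\frac Z{|x|^2}$$
is continuous, and $\mu(e^{-j})\le C\epsilon j^{-1/p}$ for $j\ge1$. Hence $\mathcal E\le C\epsilon$. But $\int\chi=\infty$, so $y\to\infty$ and $u$ is not twice differentiable at $0$.

Now let $n\ge3$ and $p=n/2$. Since $W_0^{2,n/2}$ does not embed in $L^\infty$, there are $\zeta_j\in C_c^\infty(B_1)$ with $\|\Delta\zeta_j\|_{L^{n/2}}\le1$ and $\|\zeta_j\|_\infty\ge j$. Choose $r_1\le1/8$ and $r_{j+1}\le r_j/8$ with $r_j^\beta\|\zeta_j\|_{C^2}\le1/j$. Set
$$u(x)=\epsilon\sum_jr_j^{2+\beta}\,\zeta_j\big(x/r_j-4e_1\big).$$
Then $u\in C^2$, $|\Delta u|\le C\epsilon$ and $\|\Delta u\|_{n/2,B_r}\le C\epsilon r^\beta$.

Since $u$ vanishes on a half-ball, the polynomial in (1.5) would have to be zero. But $\sup_{B_{5r_j}}|u|\ge\epsilon j\,r_j^{k+\alpha}$, so (1.5) fails. ∎
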